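\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, allcolors=red]{hyperref}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\DD}{\mathbf D}
\newcommand{\row}{\mathbf a_W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\defi}{def}

\title{Congruent degrees in induced subgraphs of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai proved that every graph has an induced subgraph on at least half of its vertices with all degrees even. It is a long-standing problem whether a linear bound also holds for other moduli.

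We prove an approximate version for every odd modulus $q$. Given $\eps>0$, every $n$-vertex graph has an induced subgraph on $\Omega_{q,\eps}(n)$ vertices in which all but an $\eps$-proportion of the degrees are divisible by $q$. The same is true for degrees congruent to $1$ if there are no isolated vertices, and for any residue if the minimum degree exceeds a constant. An approximate form of Gallai's partition theorem follows.

The proofs rest on a dichotomy for symmetric matrices, obtained from the polynomial Freiman--Ruzsa theorem. Either some principal submatrix of linear size is a scalar matrix plus a matrix of small rank, or there is a set of linear size on which the row sums can be prescribed almost freely.
\end{abstract}

\section{Introduction}

This paper asks how far the degrees of a graph can be made to agree by deleting vertices. The simplest way to achieve agreement is to pass to a \emph{homogeneous set}, that is, a clique or an independent set. We write $\hom(G)$ for the largest order of such a set in $G$. We will ask only for agreement modulo $q$. For integers $q\ge 2$ and $r$, and for $\eps\geq 0$, define:
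\[
g_{r,q}(G,\eps):=\max\big\{|S| : \text{all but at most $\eps|S|$ of the degrees in $G[S]$ are } r \!\!\pmod q\big\}.
\]

The opposite question, of making as many degrees as possible \emph{distinct}, is governed by homogeneous sets. After work of Bukh and Sudakov \cite{BS}, Narayanan and Tomon \cite{NT} and Jenssen, Keevash, Long and Yepremyan \cite{JKLY}, the extremal relationship there was determined up to a factor $n^{o(1)}$ by Long and Ploscaru \cite{LP1,LP2}. Much less is known about making degrees agree. Erd\H{o}s, Fajtlowicz and Staton asked whether every $n$-vertex graph has a regular induced subgraph much larger than the $\Omega(\log n)$ supplied by Ramsey's theorem (see \cite{AKS}). Even for agreement modulo $3$ it has been difficult to improve on homogeneous sets.

The modulus $2$ is an exception. Gallai (see \cite[Problem 5.17]{Lov}) showed that the vertices of any graph can be split into two sets, each inducing a subgraph with all degrees even. Thus $g_{0,2}(G,0)\ge n/2$ for every $n$-vertex graph $G$. For odd degrees, and graphs without isolated vertices, Caro \cite{Caro} proved $g_{1,2}(G,0)=\Omega(\sqrt n)$ and Scott \cite{Sc92} improved this to $\Omega(n/\log n)$. Ferber and Krivelevich \cite{FK} then obtained the conjectured linear bound. These results rely on linear algebra over $\F_2$, where every vector is the indicator of a set.

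Questions about larger moduli go back to Caro \cite{Caro} and Scott \cite{Sc92,Sc01}, and the problem of finding a linear lower bound is highlighted in \cite{FHK}. Progress has come in special classes of graphs:
\begin{itemize}
\item[(a)] Scott \cite{Sc01} and Hunter \cite{Hun} gave linear bounds on $g_{1,q}(G,0)$ for bipartite graphs without isolated vertices. See also \cite{mod1} for recent work on this residue.
\item[(b)] Ferber, Hardiman and Krivelevich \cite{FHK} and Balister, Powierski, Scott and Tan \cite{BPST} treated the subgraph and partition problems in $G(n,1/2)$.
\end{itemize}
For general graphs and $q\ge3$ we know of no published lower bound on $g_{0,q}(G,\eps)$ of larger order than $\log n$, either for $\eps=0$ or for small fixed $\eps>0$.

Our main result gives a linear bound for every odd $q$ and every $\eps>0$.

\begin{thm}\label{thm:main}
For every odd $q\geq 3$ and every $\eps>0$ there is $c>0$ such that all $n$-vertex graphs $G$ satisfy:
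\[ g_{0,q}(G,\eps)\ge cn. \]
\end{thm}

We stress that $c$ depends on $\eps$, and that we do not settle the case $\eps=0$. Apply Theorem \ref{thm:main} repeatedly, with $\eps/2$ in place of $\eps$, until at most $\eps n/2$ vertices remain. This gives an approximate version of Gallai's partition theorem.

\begin{cor}\label{cor:partition}
For every odd $q\geq 3$ and every $\eps>0$ there is $C$ with the following property. The vertices of any $n$-vertex graph can be partitioned into at most $C$ sets so that, for all but $\eps n$ vertices, the number of neighbours in the same set is divisible by $q$.
\end{cor}

Our second result concerns the other residues. Part (i) is an approximate version of the Ferber--Krivelevich theorem for all odd moduli.

\begin{thm}\label{thm:residues}
For every odd $q\geq 3$ and every $\eps>0$ there are $c,\Delta>0$ such that the following hold for all $n$-vertex graphs $G$:
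\begin{itemize}
\item[\emph{(i)}] if $G$ has no isolated vertices then $g_{1,q}(G,\eps)\ge cn$;
\item[\emph{(ii)}] if $G$ has minimum degree at least $\Delta$ then $g_{r,q}(G,\eps)\ge cn$ for every $r$.
\end{itemize}
\end{thm}

There are two quite different reasons why a graph might satisfy these theorems. In a random graph we can choose a set $U$ first, and then correct its degrees by adding a few further vertices. In a Tur\'an graph this is impossible, since vertices in the same part always have the same degree. However, its adjacency matrix has small rank, and so a zero-sum argument applies. We show that one of these two behaviours always occurs on a set of linear size. For a matrix $A$ we write $d^S(v)=\sum_{u\in S}A(u,v)$, and $A_U$ denotes the principal submatrix on $U$.

\begin{thm}\label{thm:dichotomy}
For every odd $q\geq 3$ and every $\eps>0$ there is $c>0$ with the following property. Let $A$ be a symmetric $n\times n$ matrix over $\Z_q$, where $n\ge 1/c$. Then there is a set $U$ of at least $cn$ indices for which one of the following holds:
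\begin{itemize}
\item[\emph{(i)}] for some prime $p\mid q$ and some scalar $b$, the rank of $A_U+bI$ modulo $p$ is at most $\eps|U|$;
\item[\emph{(ii)}] for every $g:U\to\Z_q$ there is a set $S\supset U$ with $|S|\le(1+\eps)|U|$ such that $d^S(v)=g(v)$ for all but at most $\eps|U|$ indices $v\in U$.
\end{itemize}
\end{thm}

The difficulty comes from graphs between these extremes. The iterated Tur\'an graphs discussed in \cite{NT,LP1}, if iterated many times, have near-twins at every scale. The sum of several unrelated matrices of this kind may have no visible structure. Symmetry must also be used in an essential way, since the out-degrees in a transitive tournament are spread evenly over the residues.

We measure flexibility by the entropy of the degrees of $m$ random vertices into a much smaller random set. If this entropy is nearly maximal then we obtain (ii). Otherwise we proceed in three steps. First, the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} gives a dense set of rows on which many columns are linearly dependent. Secondly, we show that these columns can be taken from the \emph{same} set as the rows, at the price of $O(n/m)$ errors in each column. This comes from letting one vertex switch between the roles of a row and a column. Lastly, we remove the errors using a version of the hard-core model in which sets are penalised by their rank.

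The next section lists the tools we need. Section \ref{sec:entropy} introduces the entropy parameter and treats the case when it is nearly maximal. Section \ref{sec:lowrank} carries out the three steps above. The theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} discusses what remains open.

\medskip
\noindent\textbf{Notation.} Logarithms are natural. Matrices are indexed by a set $V$ of size $n$, whose elements we call vertices, and their diagonal entries are arbitrary. For a sequence $W=(w_1,\dots,w_k)$ of vertices we put $\row(u):=(A(u,w_1),\dots,A(u,w_k))$. For a map $\phi$ from $V$ to an abelian group we put $\phi(S):=\sum_{v\in S}\phi(v)$. We write $\HH$ for entropy, $\II$ for mutual information and $\DD$ for Kullback--Leibler divergence. The linear span of some vectors is denoted by $\langle\cdots\rangle$.

\section{Tools}

The \emph{Ruzsa distance} between random variables $X,X'$ in an abelian group is
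\[ d[X;X']:=\HH(X-X')-\tfrac12\HH(X)-\tfrac12\HH(X'), \]
computed with independent copies of $X$ and $X'$. Our main tool is the following form of \cite[Theorem 1.3]{GGMT2}.

\begin{thm}[\textbf{Polynomial Freiman--Ruzsa}]\label{pfr}
Let $X,X'$ be random variables in $\Z_q^k$. Then there is a subgroup $\Lambda\le\Z_q^k$ with:
\[ \HH(X \bmod \Lambda)=O_q\big(d[X;X']\big)\qquad\text{and}\qquad \log|\Lambda|\le \HH(X)+O_q\big(d[X;X']\big). \]
\end{thm}

The cited theorem gives $d[X;U_\Lambda]=O(q^3d[X;X'])$, where $U_\Lambda$ is uniform on $\Lambda$. The form above follows from the identity $2d[X;U_\Lambda]=2\HH(X\bmod\Lambda)+\log|\Lambda|-\HH(X)$ and the inequality $\HH(X)\le \HH(X\bmod\Lambda)+\log|\Lambda|$.

We also use the entropic Balog--Szemer\'edi--Gowers lemma, in the version of \cite[Lemma A.2]{GGMT1}; see also \cite{Tao}.

\begin{thm}[\textbf{Balog--Szemer\'edi--Gowers}]\label{bsg}
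Let $X,X'$ be jointly distributed random variables in a finite abelian group, and let $Z=X+X'$. Then:
\[ \sum_z\bP(Z=z)\,d\big[(X|Z=z);(X'|Z=z)\big]\le 3\II(X:X')+2\HH(Z)-\HH(X)-\HH(X'). \]
\end{thm}

Any $Q(1+r\log Q)$ or more elements of $\Z_Q^r$ contain a non-empty subsequence with sum zero (see \cite[Theorem 1.1]{AGP}). Removing such subsequences one at a time gives the next lemma.

\begin{lem}\label{zerosum}
For every $Q\geq 2$ there is $C_Q\geq1$ such that, for any $r\ge1$ and any $\phi:S\to\Z_Q^r$, some $S'\subset S$ satisfies $\phi(S')=0$ and $|S\setminus S'|\le C_Qr$.
\end{lem}

The following estimates are elementary.

\begin{lem}\label{entropyfacts}
Let $|V|=n$ and let $\nu,\nu^+$ be probability measures on $V$.
\begin{itemize}
\item[\emph{(i)}] If $\mathbf x\in\Z_{\ge0}^V$ is random and $\bE\sum_v x_v\le\beta n$, where $0<\beta\le1$, then $\HH(\mathbf x)\le\beta n\log(e^2/\beta)$.
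\item[\emph{(ii)}] $\nu\{u:\nu^+(u)<\nu(u)/2\}\le 7\,\DD(\nu^+\|\nu)$.
\item[\emph{(iii)}] For $C>1$ we have $\nu\{u:\nu(u)>C/n\}\le(\DD(\nu\|\mathrm{unif})+1)/\log C$.
\end{itemize}
\end{lem}

\begin{proof}
A non-negative integer variable with mean $\beta$ has entropy at most that of the geometric distribution, namely $(1+\beta)\log(1+\beta)+\beta\log(1/\beta)$. This function is increasing and concave, so (i) follows from subadditivity. For (ii), we may assume that the divergence is finite. It then equals $\sum_u\nu(u)\psi(\nu^+(u)/\nu(u))$, where $\psi(x)=x\log x-x+1$ is non-negative and exceeds $1/7$ on $[0,1/2]$. For (iii), the negative terms of $\sum_u\nu(u)\log(n\nu(u))$ sum to at least $-1$, and we apply Markov's inequality to the others.
\end{proof}

Our last tool comes from applying McDiarmid's inequality \cite{McD} to the Hamming distance from $B_1$.

\begin{lem}\label{conc}
If $B_1,B_2\subset\Z_q^m$ satisfy $|B_1||B_2|>e^{-\eps^2m}q^{2m}$, then some $\mathbf x_1\in B_1$ and $\mathbf x_2\in B_2$ differ in at most $\eps m$ coordinates.
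\end{lem}

\section{Degrees and entropy}\label{sec:entropy}

\subsection{The deficiency}

Let $A$ be a symmetric matrix over $\Z_q$ and let $p$ be a prime dividing $q$. We want to measure how freely a few vertices can alter the degrees of many others.

\begin{dfn}
Choose $W=(w_1,\dots,w_m)\in V^m$, $z_1,\dots,z_s\in V$ and $c_1,\dots,c_s\in\F_p$ uniformly and independently. Let $Y=\sum_{i\le s}c_i\,\row(z_i)\in\F_p^m$. The \emph{deficiency} of $A$ is:
\[ \defi_p(s,m):=m\log p-\HH(Y\mid W). \]
\end{dfn}

The deficiency is non-increasing in $s$, since adding an independent summand cannot decrease entropy. It is non-decreasing in $m$, since a new coordinate adds at most $\log p$ to the entropy.

\subsection{Correcting degrees}

We now show that small deficiency leads to alternative (ii) of Theorem \ref{thm:dichotomy}. For a later induction we also impose some linear constraints.

\begin{prop}\label{prop:flexible}
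For all $q,Q\ge2$ and $\eps>0$ there are $\eta\in(0,1/2]$ and $K$ such that the following holds. Let $A$ be a symmetric matrix over $\Z_q$. Suppose that $K\le m\le n/K$ and that $\defi_p(\lceil\eta m\rceil,m)\le\eta m$ for every prime $p\mid q$. Let $\phi:V\to\Z_Q^r$, where $1\le r\le m^2/n$.

Then there is a set $U$ with $m/2\le |U|\le m$ and the following property. For every $g:U\to\Z_q$ there is $S\supset U$ such that $|S\setminus U|\le\eps m$, $\phi(S)=0$, and $d^S(v)=g(v)$ for all but at most $\eps m$ vertices $v\in U$.
\end{prop}

\begin{proof}
Let $\gamma>0$ be small in terms of $q,Q,\eps$. Put $J=\lceil1/\gamma\rceil$ and $\eta=\gamma2^{-J}$, and let $K$ be large in terms of these. Implicit constants depend only on $q$ and $Q$.

We first pass from random linear combinations to ordinary sums. Let $\Sigma_s=\sum_{i\le s}\row(z_i)\in\Z_q^m$ and $h(s)=\HH(\Sigma_s\mid W)$. The function $h$ is non-decreasing and is bounded by $m\log q$. Hence there is $s=2^j\lceil\eta m\rceil$, with $0\le j<J$, such that $h(2s)-h(s)=O(\gamma m)$. Note that $s\le\gamma m$. We claim that:
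\begin{equation}\label{eq:fullentropy}
h(s)\ge m\log q-O(\gamma m).
\end{equation}

For each value of $W$, apply Theorem \ref{pfr} to $\Sigma_s$ and $-\Sigma_s$. The Ruzsa distance between these has average $h(2s)-h(s)$. We obtain a subgroup $\Lambda=\Lambda(W)$ with:
\[ \HH(\Sigma_s\bmod\Lambda\mid W)=O(\gamma m)\qquad\text{and}\qquad \bE\log|\Lambda|\le h(s)+O(\gamma m). \]
Fix a prime $p\mid q$, let $\Lambda_p$ be the image of $\Lambda$ in $\F_p^m$, and let $k_p$ be its codimension. Consider the variable $Y$ in the definition of $\defi_p(s,m)$. Given its coefficients, $Y$ is a linear combination of $p-1$ ordinary sums, each with at most $s$ terms. Therefore $\HH(Y\bmod\Lambda_p\mid W)\le s\log p+O(\gamma m)=O(\gamma m)$, and so:
\[ m\log p-\eta m\le\HH(Y\mid W)\le(m-\bE k_p)\log p+O(\gamma m). \]
Thus $\bE k_p=O(\gamma m)$. The $p$-part of $\Z_q^m/\Lambda$ is generated by $k_p$ elements, so this quotient has order at most $\prod_{p\mid q}q^{k_p}$. Hence $\bE\log|\Lambda|\ge m\log q-O(\gamma m)$, which proves \eqref{eq:fullentropy}.

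Now take two independent samples $Z_1,Z_2\in V^s$, independent of $W$. Let $U_0$ be the set of entries of $W$. Let $T_1^0$ be the set of entries of $Z_1$ outside $U_0$, and let $T_2^0$ be the set of entries of $Z_2$ outside $U_0\cup T_1^0$. By Lemma \ref{zerosum} we can delete $O(r)$ vertices from each of $U_0,T_1^0,T_2^0$ to obtain sets $U,T_1,T_2$ on which $\phi$ sums to zero. We choose $U$ as a function of $W$ alone. Put $X_i=\sum_{u\in T_i}\row(u)$.

The multiset of terms of $Z_i$ discarded in forming $T_i$ has expected size $O(m^2/n)$. By Lemma \ref{entropyfacts}(i) its entropy is $O\big((m^2/n)\log(n/m)\big)\le\gamma m$. So \eqref{eq:fullentropy} gives $\HH(X_i\mid W)\ge m\log q-O(\gamma m)$. Similarly $\bE[m-|U|]\le\gamma m$.

To keep the two samples apart, define a colouring $\chi:V\to\{1,2\}$. It gives colour $i$ to $T_i$, and colours the other vertices uniformly and independently. As $\HH(\chi\mid W,Z_1,Z_2)\ge(n-2s)\log2$, we have $\II(X_i:\chi\mid W)\le2s\log2$. Thus $\HH(X_i\mid W,\chi)\ge m\log q-O(\gamma m)$. By averaging, we can fix $W$ and $\chi$ so that $|U|\ge m/2$ and the conditional supports $B_1,B_2$ of $X_1,X_2$ satisfy $|B_i|\ge e^{-O(\gamma m)}q^m$. Each element of $B_i$ equals $\sum_{u\in T}\row(u)$ for some $T\subset\chi^{-1}(i)\setminus U$ with $|T|\le s$ and $\phi(T)=0$.

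Given $g$, choose $\mathbf t\in\Z_q^m$ with $t_j=g(w_j)-d^U(w_j)$ whenever $w_j\in U$. Apply Lemma \ref{conc} to $B_1$ and $\mathbf t-B_2$. We find $\mathbf x_i\in B_i$ such that $\mathbf x_1+\mathbf x_2$ agrees with $\mathbf t$ in all but $\eps m$ coordinates. The corresponding two sets are disjoint, and adding them to $U$ gives the required set $S$.
\end{proof}

\section{From deficiency to low rank}\label{sec:lowrank}

Throughout this section $p$ is a prime and all matrices are over $\F_p$. Our goal is to show that large deficiency forces alternative (i) of Theorem \ref{thm:dichotomy}.

\subsection{Sketches}

Choose $W\in V^k$, vertices $z_1,\dots,z_s$ and coefficients $c_{li}\in\F_p$ uniformly and independently. For $l\ge1$ set $Y_l=\sum_{i\le s}c_{li}\,\row(z_i)$. We call $\sigma_j=(W,Y_1,\dots,Y_j)$ an \emph{$(s,k,j)$-sketch}, with \emph{rows} $z_1,\dots,z_s$ and \emph{columns} $W$. The rows are exchangeable given the sketch, and we call the conditional law of $z_1$ its \emph{posterior}. Define:
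\[ \iota(s,k,j):=\II(z_1:\sigma_j)\qquad\text{and}\qquad\theta(s,k,j):=\II(Y_{j+1}:Y_{j+2}\mid\sigma_j). \]
These quantities satisfy:
\begin{equation}\label{eq:budget}
\iota(s,k,j)\le\frac{jk\log p}{s}\qquad\text{and}\qquad\sum_{j\ge0}\theta(s,k,j)\le k\log p.
\end{equation}
The first bound holds because the rows are independent, so that $s\,\iota(s,k,j)\le\II(z_1,\dots,z_s:\sigma_j)\le jk\log p$. The second holds because $\theta(s,k,j)=\HH(Y_{j+1}\mid\sigma_j)-\HH(Y_{j+2}\mid\sigma_{j+1})$ telescopes.

Our first lemma says that when $\theta$ is small, the deficiency becomes a loss of rank for samples from the posterior. Its first step applies Theorems \ref{bsg} and \ref{pfr} to two random elements of a random subspace. The same device appears in \cite{U4}.

\begin{lem}\label{lem:sketch}
Let $\sigma$ be an $(s,k,j+1)$-sketch. Given $\sigma$, let $u_1,\dots,u_N$ be independent samples from its posterior. Then for every integer $t\ge1$:
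\[ \bE\dim\langle\row(u_1),\dots,\row(u_N)\rangle\le k-\frac{\defi_p(s+t,k)}{\log p}+t+O_p\Big(\Big(1+\frac Nt\Big)\theta(s+t,k,j)\Big). \]
\end{lem}

\begin{proof}
Add $t$ new rows $z_{s+1},\dots,z_{s+t}$, with their own coefficients. Write $\widetilde Y_l$ and $\widetilde\sigma_l$ for the resulting sums and sketches, and put $\theta=\theta(s+t,k,j)$.

Let $X=\widetilde Y_{j+2}$ and $X'=\widetilde Y_{j+1}-\widetilde Y_{j+2}$. Their coefficient vectors are uniform and independent. So, given $\widetilde\sigma_j$, the pair $(X,X')$ has the same law as $(\widetilde Y_{j+1},\widetilde Y_{j+2})$, and $X$, $X'$ and $X+X'=\widetilde Y_{j+1}$ all have the same law. By Theorem \ref{bsg}, the Ruzsa distance between the conditional laws of $X$ and $X'$ given $\widetilde\sigma_{j+1}$ has average at most $3\theta$. Theorem \ref{pfr} then gives a subspace $\Lambda=\Lambda(\widetilde\sigma_{j+1})$ with:
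\[ \HH(X\bmod\Lambda\mid\widetilde\sigma_{j+1})=O_p(\theta)\qquad\text{and}\qquad\bE\dim\Lambda\le k-\frac{\defi_p(s+t,k)}{\log p}+O_p(\theta). \]

Given $\widetilde\sigma_{j+1}$ and all the rows, $X$ is uniform on $\langle\row(z_1),\dots,\row(z_{s+t})\rangle$. Hence the image of this space modulo $\Lambda$ has expected dimension $O_p(\theta)$. Set $\Lambda'=\Lambda+\langle\row(z_{s+1}),\dots,\row(z_{s+t})\rangle$. In any family of vectors, the number lying outside the span of the others is at most the dimension of the span. Apply this modulo $\Lambda$ to the rows $z_1,z_{s+1},\dots,z_{s+t}$, which are exchangeable given $\widetilde\sigma_{j+1}$. It gives $\bP(\row(z_1)\notin\Lambda')=O_p(\theta/t)$.

Finally, $\Lambda'$ is determined by $\sigma$ together with the new rows and their coefficients. So $\Lambda'$ is independent of $z_1$ given $\sigma$. Taking the $u_i$ independent of everything else given $\sigma$, we get $\bP(\row(u_i)\notin\Lambda')=O_p(\theta/t)$ for each $i$. The lemma follows, since $\dim\Lambda'\le\dim\Lambda+t$.
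\end{proof}

\subsection{Low rank up to sparse errors}

Lemma \ref{lem:sketch} tells us that a uniformly random column is often a linear combination of the other columns, on rows drawn from the posterior. To obtain a principal submatrix we need this for a column that is itself drawn from the posterior. We will see that turning one column of the sketch into a row barely changes the posterior. The averaging argument for this is similar to the pinning lemmas of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}.

\begin{prop}\label{prop:sparse}
For every $\eta\in(0,1/2]$ there is $C=C(p,\eta)\geq 1$ such that the following holds. Suppose that $m\ge C$ and $\defi_p(\lceil\eta m\rceil,m)\ge\eta m$. Then there are a set $X\subset V$ with $|X|\ge n/C$ and a matrix $L$ of rank at most $2m$ such that every column of $A_X-L$ has at most $Cn/m$ non-zero entries.
\end{prop}

\begin{proof}
Implicit constants depend only on $p$ and $\eta$, and we assume that $m$ is large. Put:
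\[ s_0=\lceil\eta m\rceil,\qquad\delta=\eta/\log p,\qquad t=\lfloor\delta m/8\rfloor,\qquad N=\lceil80m/\delta\rceil. \]
Let $J$ be a large constant. We consider integers $s\in[s_0/4,s_0/2]$ and $0\le j<J$, and write $k_s=m+s_0-s$. Then $m<k_s\le2m$ and $s+t\le s_0$. Hence $\defi_p(s+t,k_s)\ge\delta m\log p$.

\medskip\noindent\textbf{Step 1: turning a column into a row.} Take an $(s,k_s,j+1)$-sketch with rows $z_1,\dots,z_s$ and columns $(W,v)$. Here $v$ is the last column and $W$ has length $k_s-1$. Let $\sigma^+$ consist of this sketch together with fresh uniform coefficients $c_{l0}$ for $l\le j+1$. Delete the last coordinate of each sum $Y_l$ and add $c_{l0}\row(v)$ to the result. This produces an $(s+1,k_s-1,j+1)$-sketch $\sigma$, with rows $v,z_1,\dots,z_s$ and columns $W$. Note that $\sigma$ is a function of $\sigma^+$.

Let $\nu^+$ and $\nu$ be the laws of $z_1$ given $\sigma^+$ and $\sigma$ respectively. By symmetry between the rows of $\sigma$, the law of $v$ given $\sigma$ is also $\nu$. Moreover:
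\[ 0\le\bE\,\DD(\nu^+\|\nu)=\II(z_1:\sigma^+\mid\sigma)=\iota(s,k_s,j+1)-\iota(s+1,k_{s+1},j+1). \]
The right hand side telescopes in $s$. By \eqref{eq:budget}, its average over all pairs $(s,j)$ is $O(J/m)$, and the average of $\theta(s+t,k_s,j)$ is $O(m/J)$. By Markov's inequality we can fix $s$ and $j$ for which both quantities are at most three times their averages.

We now choose $J$ so large that the error term in Lemma \ref{lem:sketch}, for $3N$ samples, is at most $\delta m/8$. From here on $J$ is absorbed into the implicit constants. Thus:
\begin{equation}\label{eq:close}
\bE\,\DD(\nu^+\|\nu)=O(1/m)\qquad\text{and}\qquad\bE\,\DD(\nu\|\mathrm{unif})=\iota(s+1,k_{s+1},j+1)=O(1).
\end{equation}

\medskip\noindent\textbf{Step 2: the column $v$ is often linear.} Say that $v$ is \emph{linear} on a collection of vertices if there is $\xi\in\F_p^{k_s-1}$ with $A(u,v)=\xi\cdot\row(u)$ for every $u$ in the collection.

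Given $\sigma^+$, let $u'_1,\dots,u'_{3N}$ be independent samples from $\nu^+$. Consider the submatrix of $A$ with these rows and with columns $(W,v)$. By Lemma \ref{lem:sketch} its expected rank is at most $k_s-3\delta m/4$. So on average at least $3\delta m/4$ of its columns are linear combinations of the others. The $k_s\le 2m$ columns play symmetric roles. Hence $v$ is linear on the $u'_i$ with probability at least $\delta/3$.

Call a vertex $u$ \emph{exceptional} if $\nu^+(u)<\nu(u)/2$. Given $\sigma^+$, let $u_1,\dots,u_N$ be independent samples from $\nu$. By Lemma \ref{entropyfacts}(ii) and \eqref{eq:close}, the expected number of exceptional $u_i$ is $O(1)$.

We couple the two samples as follows. For each $i\ge1$, toss a fair coin and draw $\tilde u_i$ from $\nu$. If the coin shows heads and $\tilde u_i$ is not exceptional, put $u'_i=\tilde u_i$. Since $\nu^+\ge\nu/2$ on non-exceptional vertices, we can define $u'_i$ in the remaining cases so that it has law $\nu^+$. Let $u_1,u_2,\dots$ be those $\tilde u_i$ whose coin shows heads. With probability $1-o(1)$ there are at least $N$ heads in the first $3N$ tosses, and then every non-exceptional $u_i$ with $i\le N$ occurs among $u'_1,\dots,u'_{3N}$.

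Let $\mathcal E_i$ be the event that $v$ is linear on the non-exceptional vertices among $u_1,\dots,u_i$. We have shown that $\bP(\mathcal E_i)\ge\delta/4$ for all $i\le N$.

\medskip\noindent\textbf{Step 3: predicting a new row.} Let $R_i=\langle\row(u_1),\dots,\row(u_i)\rangle$, and let $R_i'\le R_i$ be the span of those $\row(u_l)$, $l\le i$, for which $u_l$ is not exceptional. When $\mathcal E_i$ holds, choose a witness $\xi_i$ as a function of $\sigma^+$ and $u_1,\dots,u_i$. Say that there is a \emph{mistake} at time $i$ if $\mathcal E_i$ holds, $\row(u_{i+1})\in R_i$ and $A(u_{i+1},v)\ne\xi_i\cdot\row(u_{i+1})$. At a mistake one of the following occurs:
\begin{itemize}
\item[(a)] $u_{i+1}$ is exceptional;
\item[(b)] $u_{i+1}$ is not exceptional and $\row(u_{i+1})\notin R'_i$, so $\dim R_i-\dim R'_i$ drops by one;
\item[(c)] $u_{i+1}$ is not exceptional and $\row(u_{i+1})\in R'_i$, so $\mathcal E_{i+1}$ fails.
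\end{itemize}
The quantity $\dim R_i-\dim R'_i$ is non-negative and starts at zero. It rises only when an exceptional vertex arrives, and then by at most one. Case (c) occurs at most once. So the number of mistakes is at most one more than twice the number of exceptional $u_i$, and its expectation is $O(1)$. We can therefore fix $i$ with $N/2\le i<N$ such that a mistake at time $i$ has probability $O(1/m)$.

Let $\mathcal G=(\sigma,u_1,\dots,u_i)$. The law of the $u_l$ given $\sigma^+$ depends only on $\sigma$. Hence both $v$ and $u_{i+1}$ have law $\nu$ given $\mathcal G$. The following objects are determined by $\mathcal G$:
\[ X_0:=\{u:\row(u)\in R_i\},\qquad e(x):=\min_\xi\ \nu\{u\in X_0:A(u,x)\ne\xi\cdot\row(u)\}\quad(x\in V). \]
By the choice of $i$ we have $\bE[\mathbf 1_{\mathcal E_i}e(v)]=O(1/m)$. So for a large constant $C_1$ we get $\bP(e(v)\le C_1/m)\ge\delta/5$.

Each of the next three events has probability at most $\delta/20$.
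\begin{itemize}
\item $v\notin X_0$. By exchangeability of the $u_l$, this has probability $\bP(u_{i+1}\notin X_0)\le2m/(i+1)$.
\item $\nu(v)<\delta/(20n)$. This holds because $v$ has law $\nu$ and $|V|=n$.
\item $\nu(v)>C_2/n$, for a large constant $C_2$. This follows from Lemma \ref{entropyfacts}(iii) and \eqref{eq:close}.
\end{itemize}
Hence for some value of $\mathcal G$ the set
\[ X:=\big\{x\in X_0:\ e(x)\le C_1/m\ \text{ and }\ \delta/(20n)\le\nu(x)\le C_2/n\big\} \]
satisfies $\nu(X)\ge\delta/20$. In particular $|X|\ge\delta n/(20C_2)$. For $x\in X$ let $\xi(x)$ attain the minimum in $e(x)$, and put $L(u,x)=\xi(x)\cdot\row(u)$ for $u,x\in X$. Then $L$ has rank at most $2m$. Each column of $A_X-L$ has at most $(C_1/m)(20n/\delta)$ non-zero entries, as required.
\end{proof}

\subsection{Removing the errors}

The error matrix in Proposition \ref{prop:sparse} has $O(n/m)$ non-zero entries in each column. Tur\'an's theorem finds a set of $\Omega(m)$ vertices with no errors between them, but we need a set much larger than the rank of $L$. No such set need exist, as the errors may form disjoint cliques. However, a large clique has small rank once its diagonal is adjusted. The next lemma shows that one can always gain by allowing for this.

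Its proof adapts the local analysis of random independent sets due to Shearer \cite{She} and Alon \cite{Alon}, in the form now called local occupancy \cite{DKPS}.

\begin{lem}\label{lem:gibbs}
For every $\Gamma\ge1$ there is $\Delta_0=\Delta_0(p,\Gamma)$ such that the following holds for all $\Delta\ge\Delta_0$. Let $E$ be a symmetric $n\times n$ matrix with at most $\Delta$ non-zero off-diagonal entries in each row. Then there are a set $T$ and a diagonal matrix $D$ with:
\[ |T|\ge\Gamma\Big(\frac n\Delta+\rk(E_T+D)\Big). \]
\end{lem}

\begin{proof}
Put $k=\lceil8\Gamma\rceil$ and $t=4k^2+k+1$. By Ramsey's theorem there is $R$ such that every $p$-colouring of the pairs of an $R$-set contains a monochromatic $t$-set. Let $z=\Delta_0$ be large in terms of $p$, $k$ and $R$, and set:
\[ \lambda=z/\Delta\le1\qquad\text{and}\qquad\mu=z^{-2k}. \]

A \emph{state} is a pair $\omega=(T,D)$, where $T\subset V$ and $D$ is a diagonal matrix indexed by $T$. Write $\rho(\omega)=\rk(E_T+D)$, and note that $\rho$ cannot increase when vertices are removed. Choose $\omega$ at random with probability proportional to $\lambda^{|T|}\mu^{\rho(\omega)}$, and let $\tau=\bE|T|$. We will show that:
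\begin{equation}\label{eq:gibbs}
\tau\ge\frac{kn}{4\Delta}\qquad\text{and}\qquad\bE\rho\le\frac\tau k.
\end{equation}
Together these give $\bE\big[|T|-\Gamma n/\Delta-\Gamma\rho\big]\ge0$, which proves the lemma.

Fix a vertex $v$ and let $N(v)=\{u\ne v:E(u,v)\ne0\}$. Condition on the restriction $\omega_0=(T_0,D_0)$ of $\omega$ to $V\setminus N(v)$. For $j\geq0$, let $Z_j$ be the total weight of the extensions of $\omega_0$ by $j$ vertices of $N(v)$, divided by the weight of $\omega_0$. Thus $Z_0=1$.

Call $u\in N(v)$ \emph{free} if it can be added to $\omega_0$, with a suitable diagonal entry, without increasing the rank. That entry is then unique. Indeed, the new column on $T_0$ must equal $(E_{T_0}+D_0)\mathbf y$ for some $\mathbf y$, and the new diagonal entry of the matrix must be $\mathbf y^{\top}(E_{T_0}+D_0)\mathbf y$, which does not depend on the choice of $\mathbf y$. Let $F$ be the set of free vertices and put $f=\lambda|F|$. An extension which does not increase the rank uses only free vertices, with these diagonal entries. Hence:
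\begin{equation}\label{eq:Zsmall}
Z_j\le f^j+\mu(pz)^j\le f^j+1\qquad\text{for }0\le j\le k.
\end{equation}

Next we bound $Z_t$ from below. For each $u\in F$, the matrix on $T_0\cup\{u\}$ with the above diagonal entry has a kernel vector $\mathbf x_u$ whose $u$-coordinate is $1$. Take a set $P\subset F$, and let $M$ be the matrix of any extension of $\omega_0$ by $P$. Replacing the standard basis vector of each $u\in P$ by $\mathbf x_u$ shows that $M$ is congruent to
\[ (E_{T_0}+D_0)\oplus\big(\mathbf x_u^{\top}M\mathbf x_{u'}\big)_{u,u'\in P}. \]
For $u\ne u'$, the entry $\mathbf x_u^{\top}M\mathbf x_{u'}$ depends only on $\omega_0$ and the unordered pair $\{u,u'\}$. We use it to colour this pair. The entries $\mathbf x_u^{\top}M\mathbf x_u$ can be given any values by choosing the diagonal on $P$. So if $P$ is monochromatic then the second block can be made constant, and the rank increases by at most one. If $|F|\ge R$ then $F$ contains at least $\binom{|F|}t/\binom Rt\ge(|F|/R)^t$ monochromatic $t$-sets. In that case $Z_t\ge\mu(f/R)^t$.

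We now distinguish two cases. If $f\ge z^{1/(2k)}$ then $|F|\ge f\ge R$ and $\mu\ge f^{-4k^2}$, so $Z_t\ge f^{k+1}/R^t$. Comparing with \eqref{eq:Zsmall}, the conditional probability that $|T\cap N(v)|\le k$ is at most $2(k+1)R^t/f\le1/4$. If instead $f<z^{1/(2k)}$, then \eqref{eq:Zsmall} gives $Z_0+\dots+Z_k\le2(k+1)\sqrt z\,Z_0$. Averaging over $\omega_0$, we obtain:
\begin{equation}\label{eq:local}
\bP\big(|T\cap N(v)|\le k\big)\le\frac14+2(k+1)\sqrt z\cdot\bP\big(T\cap N(v)=\emptyset\big).
\end{equation}
If $T\cap N(v)=\emptyset$ then $v$ can be added with a zero row and column. Therefore:
\begin{equation}\label{eq:occupied}
\bP(v\in T)\ge\frac{\lambda}{1+\lambda}\,\bP\big(T\cap N(v)=\emptyset\big)\ge\frac\lambda2\,\bP\big(T\cap N(v)=\emptyset\big).
\end{equation}

Suppose that $\tau<kn/(4\Delta)$. Then $\sum_v\bE|T\cap N(v)|\le\Delta\tau<kn/4$. By Markov's inequality, the left hand side of \eqref{eq:local} has average at least $3/4$ over $v$. Summing \eqref{eq:local} and \eqref{eq:occupied} over $v$ now gives $\tau\ge\sqrt z\,n/(8(k+1)\Delta)$. This is a contradiction when $z$ is large, so the first part of \eqref{eq:gibbs} holds.

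For the second part, note that the total weight of all states is at least $1$, the weight of the empty state. Its logarithm equals $\HH(\omega)+\tau\log\lambda+\bE\rho\cdot\log\mu$. By Lemma \ref{entropyfacts}(i) we have $\HH(\omega)\le\tau\log(e^2pn/\tau)$. Since $\tau\ge n/\Delta$, it follows that:
\[ 2k\log z\cdot\bE\rho\le\tau\log(e^2p\lambda n/\tau)\le\tau\log(e^2pz)\le2\tau\log z. \]
This completes the proof of \eqref{eq:gibbs}.
\end{proof}

We can now combine the results of this section.

\begin{prop}\label{prop:lowrank}
For every odd prime $p$ and all $\eta\in(0,1/2]$ and $\delta\in(0,1]$ there is $K$ such that the following holds. Let $A$ be a symmetric matrix over $\F_p$. Suppose that $K\le m\le n/K$ and $\defi_p(\lceil\eta m\rceil,m)\ge\eta m$. Then there are $b\in\F_p$ and a set $T$ with $|T|\ge m$ such that $\rk(A_T+bI)\le\delta|T|$.
\end{prop}

\begin{proof}
Take $C$, $X$ and $L$ from Proposition \ref{prop:sparse}. As $p$ is odd we may set $L'=(L+L^{\top})/2$, which has rank at most $4m$. The matrix $E=A_X-L'$ is symmetric and has at most $2C|X|n/m$ non-zero entries. So there is $X'\subset X$, with $|X'|\ge n/(2C)$, such that each row of $E_{X'}$ has at most $\Delta:=4Cn/m$ non-zero entries.

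Apply Lemma \ref{lem:gibbs} to $E_{X'}$ with $\Gamma=32pC^2/\delta$. This is permitted when $K$ is large. Since $|X'|/\Delta\ge m/(8C^2)$, we obtain $T'$ and $D$ with $|T'|\ge\Gamma\big(m/(8C^2)+\rk(E_{T'}+D)\big)$. Hence $|T'|\ge pm$, and:
\[ \rk(A_{T'}+D)\le4m+\rk(E_{T'}+D)\le32C^2|T'|/\Gamma=\delta|T'|/p. \]
Let $b$ be the most common diagonal entry of $D$, and let $T\subset T'$ be the set where it occurs. Then $|T|\ge|T'|/p$, and the result follows.
\end{proof}

\section{Congruent degrees}\label{sec:proofs}

\subsection{Symmetric matrices}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dichotomy}}]
We may assume that $\eps\le1$. Take $\eta$ from Proposition \ref{prop:flexible}, applied with $Q=2$ and with $\eps/2$ in place of $\eps$. Let $K$ be large enough for that proposition, and for Proposition \ref{prop:lowrank} with $\delta=\eps$ and each prime $p\mid q$. Put $m=\lfloor n/K\rfloor$. If $\defi_p(\lceil\eta m\rceil,m)\ge\eta m$ for some $p\mid q$, then Proposition \ref{prop:lowrank} gives (i). Otherwise Proposition \ref{prop:flexible}, with $r=1$ and $\phi=0$, gives (ii).
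\end{proof}

In alternative (i) a zero-sum argument makes the degrees agree modulo $p$. To deal with the remaining factor $q/p$ we use induction, carrying the zero-sum conditions with us.

\begin{thm}\label{thm:matrix}
Let $Q\geq 3$ be odd, let $q\ge1$ divide $Q$ and let $\eps>0$. There is $c\in(0,1]$ with the following property. Let $A$ be a symmetric $n\times n$ matrix over $\Z_q$, and let $\phi:V\to\Z_Q^r$ with $1\le r\le cn$. Then there are $\ell\in\Z_q$ and a set $S$, with $|S|\ge cn$ and $\phi(S)=0$, such that $d^S(v)=\ell$ for all but at most $\eps|S|$ vertices $v\in S$.
\end{thm}

\begin{proof}
We fix $Q$ and $\eps$ and use induction on $q$. The case $q=1$ follows from Lemma \ref{zerosum}, with $c=1/(2C_Q)$. For $q>1$, let $c'$ be the least of the constants already obtained for the moduli $q/p$, where $p\mid q$ is prime.

Take $\eta$ from Proposition \ref{prop:flexible}, with $\eps/4$ in place of $\eps$. Let $K\geq1$ be large enough for that proposition, and for Proposition \ref{prop:lowrank} with $\delta=c'/2$ and each prime $p\mid q$. Put $c=c'/(4K^2)$ and $m=\lfloor n/K\rfloor$. Since $cn\ge1$ we have $m\ge n/(2K)\ge K$. Hence $r\le cn\le\min\{m^2/n,\ c'm/2\}$.

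\medskip\noindent\textbf{Case I:} $\defi_p(\lceil\eta m\rceil,m)\le\eta m$ for every prime $p\mid q$.

Apply Proposition \ref{prop:flexible} with $g=0$. We obtain a set $S$ with $|S|\ge m/2\ge cn$ and $\phi(S)=0$. At most $\eps m/2\le\eps|S|$ of its vertices have $d^S(v)\ne0$.

\medskip\noindent\textbf{Case II:} $\defi_p(\lceil\eta m\rceil,m)>\eta m$ for some prime $p\mid q$.

Proposition \ref{prop:lowrank} gives $T$ and $b$, with $|T|\ge m$, such that $A_T+bI$ has rank $r'\le c'|T|/2$ modulo $p$. Over $\F_p$ we can write this symmetric matrix as $B^{\top}MB$, where $B$ has $r'$ rows and $M$ is symmetric. Lift $b$, $B$ and $M$ to the integers, keeping $M$ symmetric. Then there is a symmetric matrix $A'$ over $\Z_{q/p}$ with:
\[ A_T\equiv-bI+B^{\top}MB+pA'\pmod q. \]
Define $\phi':T\to\Z_Q^{r+r'}$ by appending to $\phi(v)$ the column of $B$ indexed by $v$. As $r+r'\le c'|T|$, the induction hypothesis applies to $A'$ and $\phi'$. It gives $\ell'$ and a set $S\subset T$ with $|S|\ge c'm\ge cn$, $\phi(S)=0$ and $B\mathbf 1_S\equiv0\pmod Q$, such that $(A'\mathbf 1_S)_v=\ell'$ for all but at most $\eps|S|$ vertices $v\in S$. All of these vertices satisfy $d^S(v)=-b+p\ell'$, as required.
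\end{proof}

\subsection{Choosing the residue}

Theorem \ref{thm:matrix} gives no control over $\ell$. In a graph with many vertices of large degree we can prepare for every value of $\ell$ in advance.

\begin{lem}\label{lem:shift}
For every odd $q\geq 3$ and every $\eps\in(0,1)$ there are $c>0$ and an integer $\Delta\ge2$ with the following property. If at least half of the vertices of an $n$-vertex graph $G$ have degree at least $\Delta$, then $g_{r,q}(G,\eps)\ge cn$ for every $r$.
\end{lem}

\begin{proof}
Let $c_0$ be the constant from Theorem \ref{thm:matrix}, with $Q=q$ and with $\eps/2$ in place of $\eps$. Put $\beta=q^{-q}/2$, $\kappa=8/(\eps c_0\beta)$ and $\gamma=\beta/(4q\kappa)$. Form disjoint sets $W_1,\dots,W_q$ by placing each vertex, independently, in each one of them with probability $\gamma$, and in none of them otherwise. Let $W$ be their union, and let:
\[ X=\{v: d^{W_j}(v)\equiv1\!\!\pmod q\ \text{ for all }j\le q\}. \]
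The vector $(d^{W_j}(v))_{j\le q}$, reduced modulo $q$, is the position of an irreducible lazy random walk on $\Z_q^q$ after $d_G(v)$ steps. So if $\Delta$ is large then each vertex of degree at least $\Delta$ lies in $X$ with probability at least $\beta$. Thus $\bE[|X|-\kappa|W|]\ge\beta n/4$. Fix an outcome attaining this bound. It satisfies $|X\setminus W|\ge\beta n/4$ and $|W|\le n/\kappa$.

As $n>\Delta$ is large, we can apply Theorem \ref{thm:matrix} to the adjacency matrix of $G[X\setminus W]$, with $\phi=0$. We obtain $\ell$ and a set $S_0$ with $|S_0|\ge c_0\beta n/4$, such that all but $\eps|S_0|/2$ of the degrees in $G[S_0]$ are congruent to $\ell$. Choose $j\in\{1,\dots,q\}$ with $\ell+j\equiv r\pmod q$, and set $S=S_0\cup W_1\cup\dots\cup W_j$. At most $\eps|S_0|/2+|W|\le\eps|S|$ of the degrees in $G[S]$ are not congruent to $r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:residues}}]
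We may assume that $\eps<1$, and we take $\Delta$ from Lemma \ref{lem:shift}. That lemma proves Theorem \ref{thm:residues}(ii). It also proves the other two statements, unless at least half of the vertices have degree less than $\Delta$. In that case these vertices contain an independent set $I$ with $|I|\ge n/(2\Delta)$. This completes the proof of Theorem \ref{thm:main}.

It remains to prove Theorem \ref{thm:residues}(i) when such a set $I$ exists. Put $\Delta'=6\Delta^2/\eps$, and call a vertex a \emph{hub} if it has more than $\Delta'$ neighbours in $I$. There are at most $\Delta|I|/\Delta'=\eps|I|/(6\Delta)$ hubs.

Suppose first that at least half of the vertices in $I$ are adjacent to a hub. Select each hub independently with probability $1/\Delta$. Each of these vertices then has exactly one selected neighbour with probability at least $1/(e\Delta)$. So in some outcome there is $I'\subset I$, with $|I'|\ge|I|/(6\Delta)$, all of whose vertices have exactly one selected neighbour. The set $I'$ together with the selected hubs is as required.

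Otherwise the set $I_1\subset I$ of vertices not adjacent to a hub has size at least $|I|/2$. We finish using private neighbours, as in \cite{Sc92,FK}. The edges meeting $I_1$ form a bipartite graph with at least $|I_1|$ edges and maximum degree at most $\Delta'$. Greedily choose an induced matching $x_1y_1,\dots,x_ky_k$ in this bipartite graph, with $x_i\in I_1$ and $k\ge|I_1|/(2\Delta'^2)$. Apply Theorem \ref{thm:main} to $G[\{y_1,\dots,y_k\}]$, and add $x_i$ whenever $y_i$ is chosen. Each added vertex has degree $1$, and the degree of each chosen $y_i$ increases by exactly $1$. This gives the required subgraph.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem \ref{thm:main} shows that, for odd $q$, the only possible obstruction to a linear analogue of Gallai's bound lies in an arbitrarily small proportion of the vertices. Our constants are poor, and we have not tried to optimise them. A disjoint union of copies of $K_q$ shows that $c$ cannot exceed $1/(q(1-\eps))$.

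The exceptional vertices have two sources. One is the use of Lemma \ref{conc}, which corrects most but not all of the degrees in $U$. The other is that we have no control over the degrees of the vertices added in Proposition \ref{prop:flexible} and Lemma \ref{lem:shift}. Deleting the exceptional vertices disturbs all the other degrees, so removing them seems to need a new idea. Our results nevertheless support the following form of the problem from the introduction.

\begin{conjecture}
For every $q\geq 3$ there is $c>0$ such that $g_{0,q}(G,0)\ge cn$ for all $n$-vertex graphs $G$.
\end{conjecture}

The assumption that $q$ is odd is used only once, to symmetrise $L$ in Proposition \ref{prop:lowrank}. It would be interesting to extend Theorem \ref{thm:main} to even moduli, beginning with $q=4$.

Finally, one can ask for equal degrees instead of congruent ones. The next statement is an approximate, polynomial version of the Erd\H{o}s--Fajtlowicz--Staton problem. Our argument does not reach it, because the constants deteriorate too quickly as $q$ grows.

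\begin{conjecture}
For every $\eps>0$ there is $c>0$ such that every $n$-vertex graph has an induced subgraph on at least $n^c$ vertices in which all but an $\eps$-proportion of the vertices have the same degree.
\end{conjecture}

\end{document}
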